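\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}

\title{On the inverse problem for sumsets of dissociated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
We consider subsets $Q$ of the $d$--fold sumset of a dissociated set in an arbitrary Abelian group for which the equation
\begin{equation}\label{eq}
q_1+\dots+q_p=q_{p+1}+\dots+q_{2p},\qquad q_i\in Q,
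\end{equation}
has at least $(p^d|Q|/K)^p$ solutions. We prove that for $p\ge C^dK$ a proportion $1/(C^dK)$ of $Q$ is a disjoint union of sums of $d$ large sets. The proportion and the range of $p$ are optimal up to factors exponential in $d$, and the sizes of the summands are essentially optimal. This sharpens a theorem of Shkredov on the case $d=2$ and extends it to all $d$. We also show, with no restriction on $p$, $d$ or $K$, that having many solutions of (\ref{eq}) is polynomially equivalent to correlating with a product measure, the constants being only exponential in $d$.
}

\section{Introduction.}

Let $G$ be an Abelian group. For a finite set $Q\subseteq G$ let $T_p(Q)$ be the number of solutions of (\ref{eq}). A finite set $\La\subseteq G$ belongs to the family $\mathbf{\La}(k)$ if there is no relation $\sum_{\lambda\in\La}\eps_\lambda\lambda=0$ with $\eps_\lambda\in\{-1,0,1\}$ and $0<\sum|\eps_\lambda|\le k$. It is {\it dissociated} if this holds for all $k$. We write $d\dot\La$ for the set of sums of $d$ distinct elements of $\La$.

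Throughout the paper $d,p\ge2$ are integers, $\La\in\mathbf{\La}(2dp)$, and $Q$ is a nonempty subset of $d\dot\La$. The letter $C$ denotes absolute constants, not always the same. Put
$$
K(Q)=\frac{p^d|Q|}{T_p(Q)^{1/p}}.
$$
The inequalities of Rudin \cite{Ru} and Bonami \cite{Bon} say that $K(Q)\ge C^{-d}$. This estimate underlies the theorems of Chang \cite{Ch} and Bourgain \cite{Bou} on large exponential sums, see \cite{Sh}. The inverse problem asks for a description of the sets for which $K(Q)$ is small.

By a {\it box of type $(s_1,\dots,s_d)$} we mean a set $\cL_1+\dots+\cL_d$, where the sets $\cL_j\subseteq\La$ are pairwise disjoint and $|\cL_j|=s_j$. Large boxes have small $K(Q)$. The following converse is contained in \cite[Theorem 4.9]{Sh}.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $G=\mathbf F_2^n$, $d=2$, $K\ge1$, $0<\eta\le1/2$ and $K(Q)\le K$. Suppose that
$$
2^{30}K/\eta\le p\le\log_2|\La|/\log_2\log_2|\La|,\qquad |Q|\ge C(K,p,\eta)\,|\La|^{1+\eta}\log_2|\La|.
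$$
Then $Q$ contains disjoint boxes which cover at least $|Q|/(16K^9)$ elements and have
$$
s_1\ge\frac{\log_2(|Q|/(16K^9|\La|))}{2^{10}\log_2(2^{20}K)},\qquad
s_2\ge\frac1{2^{10}p^2}\left(\frac{|Q|}{K^9|\La|}\right)^{\eta}.
$$
\end{theorem}

For $d\ge3$ and $|Q|$ larger than $|\La|^{d-1+\eta}$, Proposition 4.12 of \cite{Sh} finds one box of type $(1,\dots,1,s,s')$ in $Q$.

We know of no later improvement of these statements, but there has been progress nearby. The number $T_p(Q)$ is essentially a moment of a Rademacher chaos of order $d$. Such moments were expressed through tensor norms, up to factors depending on $d$, by Lata{\l}a \cite{La99} for $d=2$, by Adamczak and Lata{\l}a \cite{AL} for $d=3$, and recently by Meller \cite{Me} for all $d$. Complete bipartite subgraphs of graphs with $m$ edges and spectral radius above $\sqrt m$ were studied in \cite{LLZ,LLLZ}. Leng and Mili\'cevi\'c \cite{LM} described, in terms of subspaces, general sets whose energies are controlled in a range of orders.

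Our main result is proved in section \ref{s:boxes} (Theorem \ref{t:main}). Put
\begin{equation}\label{f:N}
\ell=\max\{p,|\La|/d\},\qquad N_j=\max\left\{p,\ \bigl(|Q|/\ell^{\,d-j}\bigr)^{1/j}\right\},\qquad P_j=s_1\cdots s_{j-1},
\end{equation}
where $P_1=1$. We show that if $K(Q)\le K$ and $p\ge M:=C^dK$, then $|Q|/M$ elements of $Q$ are covered by disjoint boxes lying in $Q$, of any prescribed type such that
$$
s_jM^{P_j}\le N_j,\qquad j=1,\dots,d.
$$
The group is arbitrary, $p$ is not bounded from above, and $|Q|$ enters only through the numbers $N_j$. For $d=2$ the proportion $K^{-9}$ of Theorem \ref{t:Sh} becomes $K^{-1}$, and $s_2$ can be as large as $|Q|^{1/2}M^{-s_1}$, whereas the bound in Theorem \ref{t:Sh} is always below $|Q|^{1/4}$. For $d\ge3$ all $d$ summands can be large. In $\mathbf F_2^n$ we also find the exact constants as $p\to\infty$ (Theorem \ref{t:sharp}). Note \ref{n:sharp} shows in what sense these results are best possible.

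If $K$ is much larger than $p$, then $Q$ need not contain a box with all $s_j\ge2$. In section \ref{s:crit} we give a description that is valid for all values of the parameters. We define a quantity $K_*(Q)$, which is small when $Q$ correlates with a product measure, and prove that
$$
C^{-d}K(Q)\le K_*(Q)\le C^dK(Q)^2
$$
(Theorem \ref{t:crit}). The exponent $2$ is optimal. With $C^d$ replaced by some function of $d$, this can be derived from \cite{Me}, where each step of an induction on $d$ loses a factor growing with $d$. The point here is the constant $C^d$, which has the same form as in the direct estimate. It makes the theorem meaningful, for example, when $T_p(Q)\ge(cp)^{dp}|Q|^p$, $p$ is fixed and $d\to\infty$. The proof rests on an inequality for polynomials established in section \ref{s:poly}.

An element $q\in d\dot\La$ has a unique representation, and we identify $q$ with the set of its $d$ summands. Put
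$$
f_Q(x)=\sum_{q\in Q}\prod_{\lambda\in q}x_\lambda .
$$
By $\|f\|_s$ we denote the $L^s$ norm of a function of independent uniform signs. If $G=\mathbf F_2^n$, then $T_p(Q)=\|f_Q\|_{2p}^{2p}$. In every group we have (see the Appendix)
\begin{equation}\label{f:transfer}
2^{-d}\|f_Q\|_{2p}\le T_p(Q)^{1/2p}\le2^d\|f_Q\|_{2p}.
\end{equation}
Bonami's inequality \cite{Bon} for a homogeneous multilinear polynomial $f$ of degree $d$ reads
\begin{equation}\label{f:Bonami}
\|f\|_t\le\left(\frac{t-1}{s-1}\right)^{d/2}\|f\|_s,\qquad 1<s\le t.
\end{equation}
In particular $K(Q)\ge8^{-d}$. Finally, $T_p(Q)^{1/2p}$ increases with $Q$, and it is subadditive because it is a norm of the Fourier transform of $Q$.

\section{An inequality for polynomials on the cube.}\label{s:poly}

We use $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, all with natural logarithms. A {\it $t$--random} subset of $[n]=\{1,\dots,n\}$ contains each point independently with probability $t$. If $X$ is a random vector and $W$ is a random set, then $X_W$ is the pair formed by $W$ and the restriction of $X$ to $W$.

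We begin with a form of the pinning lemma of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT}.

\begin{lemma}\label{l:pin}
Let $X$ be a random point of $\{-1,1\}^n$ with $H(X)\ge n\ln2-D$. Let $h$ be a positive integer and $\eps=1/(2h)$. There is $t\in[0,1/2]$ such that if $W$ is $t$--random, $E$ is $\eps$--random and $X,W,E$ are independent, then
$$
\sum_{v=1}^n I(X_v;X_{E\setminus\{v\}}\mid X_W)\le 2D/h.
$$
\end{lemma}

\begin{proof}
Let $W_s$ be $s$--random and put $\varphi_v(s)=\ln2-H(X_v\mid X_{W_s\setminus\{v\}})$. This function is nonnegative and nondecreasing. Order the coordinates according to independent uniform labels from $[0,1]$. The chain rule in this order gives $\sum_v\int_0^1\varphi_v(s)\,ds\le D$, so $\sum_v\varphi_v(1/2)\le2D$.

Put $t_j=1-(1-\eps)^j$, so that $t_j\le1/2$ for $0\le j\le h$. If $t=t_j$, then $W\cup E$ is $t_{j+1}$--random, and
$$
I(X_v;X_{E\setminus\{v\}}\mid X_W)=(1-t_j)\bigl(\varphi_v(t_{j+1})-\varphi_v(t_j)\bigr).
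$$
The sum of these quantities over all $v$ and $0\le j<h$ is at most $2D$. Hence one of the numbers $t_j$ is suitable.
\end{proof}

The next lemma is a standard strong data processing inequality. Densities on the unit circle are taken with respect to the uniform probability measure.

\begin{lemma}\label{l:sdpi}
Let $0<\eps\le1$, and let $k_1,k_{-1}$ be probability densities on the unit circle with $|k_{\pm1}-1|\le\sqrt\eps/2$. Let $\xi\in\{-1,1\}$ and $U$ be random variables, and suppose that, given $(U,\xi)$, the point $y$ has density $k_\xi$. Then $I(U;y)\le\eps I(U;\xi)$.
\end{lemma}

\begin{proof}
Take two laws of $\xi$ with means $a$ and $b$. By Pinsker's inequality their relative entropy is at least $(a-b)^2/2$. The two corresponding densities of $y$ are at least $1/2$ and differ by at most $|a-b|\sqrt\eps/2$. Their relative entropy does not exceed their $\chi^2$--divergence, which is at most $\eps(a-b)^2/2$. Now put $a=\E(\xi\mid U)$, $b=\E\xi$ and average over $U$.
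\end{proof}

Write $\partial_T=\prod_{v\in T}\partial/\partial x_v$ and $\cB_s=\{x:\|x\|_\infty\le1,\ \|x\|_2^2\le s\}$.

\begin{theorem}\label{t:poly}
Every real homogeneous multilinear polynomial $f$ of degree $d$ in $n$ variables satisfies
$$
\|f\|_{2p}^2\le C^d\max_{x\in\cB_{dp}}\ \sum_{T\subseteq[n]}p^{|T|/2}\,(\partial_Tf(x))^2 .
$$
\end{theorem}

We shall perturb a random point at which $|f|$ is large until its coordinates become almost conditionally independent. Subharmonicity shows that the perturbation does not decrease the mean of $\ln|f|$, apart from a scaling factor. The comparison of noise with erasures used below is due to Samorodnitsky \cite{Sa} and Polyanskiy and Wu \cite{PW}. An entropy inequality is combined with an expansion of a smoothed polynomial in \cite{Me} as well.

\begin{proof}
Let $f\ne0$, and denote the maximum by $\Psi$. By (\ref{f:Bonami}) we have $\|f\|_{4p}\le3^{d/2}\|f\|_{2p}$. The Paley--Zygmund inequality for $f^{2p}$ shows that the set of points of the cube where $|f|\ge\|f\|_{2p}/2$ has density at least $(1-4^{-p})^23^{-2dp}\ge e^{-3dp}$. Let $X$ be uniform on this set. Apply Lemma \ref{l:pin} with $D=3dp$ and $h=\lceil\sqrt p\,\rceil$ to get $\eps,t,W,E$. Put $\tau=\sqrt\eps/12$.

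Let $\pi_{\pm1}(y)=(1-\tau^2)/|y\mp\tau|^2$ be the Poisson kernels of the points $\pm\tau$, and put $k_{\pm1}=(\pi_{\pm1}-t)/(1-t)$. Since $|\pi_{\pm1}-1|\le3\tau$, we have $|k_{\pm1}-1|\le6\tau=\sqrt\eps/2$. Given $X,W,E$, choose independent points $y_1,\dots,y_n$ on the circle: $y_v$ is uniform if $v\in W$, and has density $k_{X_v}$ otherwise. Given $X$ alone, the $y_v$ are independent and have densities $\pi_{X_v}$. The function $\ln|f|$ is subharmonic in each complex variable. Therefore
\begin{equation}\label{f:sub}
\E\ln|f(y)|^2\ge\E\ln|f(\tau X)|^2\ge\ln\bigl(\tau^{2d}\|f\|_{2p}^2/4\bigr).
\end{equation}

Let $\mathbf P$ be the conditional law of $y$ given $X_W$, and let $\mathbf P^*$ be the product of its marginals. By the chain rule and Lemma \ref{l:sdpi},
$$
\E\,\KL(\mathbf P\|\mathbf P^*)=\sum_vI(y_v;y_1,\dots,y_{v-1}\mid X_W)
\le\eps\sum_vI(X_v;y_1,\dots,y_{v-1}\mid X_W).
$$
Here and below, for a coordinate lying in $W$ the lemma is applied with both densities equal to $1$. In the $v$th summand on the right replace $y_u$ by $X_{E\cap\{u\}}$, successively for $u=1,\dots,v-1$. No replacement decreases the summand. Indeed, if $Z$ consists of $X_W$ and the current observations of the other $v-2$ coordinates, then Lemma \ref{l:sdpi} gives
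$$
I(X_v;y_u\mid Z)\le\eps I(X_v;X_u\mid Z)=I(X_v;X_{E\cap\{u\}}\mid Z).
$$
By the choice of $t$ we conclude that
\begin{equation}\label{f:KL}
\E\,\KL(\mathbf P\|\mathbf P^*)\le\eps\cdot2D/h=D/h^2\le3d.
\end{equation}

Under $\mathbf P^*$ the $y_v$ are independent, with variances at most $1$ and means $\tau z_v$. Here $z_v=0$ for $v\in W$ and $z_v=\E(X_v\mid X_W)/(1-t)$ otherwise. The terms of the Taylor expansion of $f$ at $\tau z$ are orthogonal, and $\tau^{-2}=288h\le576\sqrt p$. Hence
\begin{equation}\label{f:second}
\int|f|^2\,d\mathbf P^*\le\sum_T(\partial_Tf(\tau z))^2\le\tau^{2d}\,576^d\sum_Tp^{|T|/2}(\partial_Tf(z))^2 .
\end{equation}
For each fixed $W$, subadditivity of entropy gives $\sum_{v\notin W}(\ln2-H(X_v\mid X_W))\le D$. By Pinsker's inequality, $\E\|z\|_2^2\le8D=24dp$. Also $\|z\|_\infty\le2$. Put $\beta=(4+\|z\|_2^2/(dp))^{1/2}$. Then $z/\beta\in\cB_{dp}$, so the last sum in (\ref{f:second}) is at most $\beta^{2d}\Psi$, and $\E\beta^2\le28$.

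Jensen's inequality gives $\int\ln|f|^2\,d\mathbf P\le\KL(\mathbf P\|\mathbf P^*)+\ln\int|f|^2\,d\mathbf P^*$. Averaging over $X_W$ and using (\ref{f:KL}) and (\ref{f:second}), we get
$$
\E\ln|f(y)|^2\le3d+\ln\bigl(\tau^{2d}(576\cdot28)^d\,\Psi\bigr).
$$
Comparison with (\ref{f:sub}) proves the theorem.
\end{proof}

\section{On correlation with product measures.}\label{s:crit}

\begin{definition}
Let $0\le r\le d$ and $k=d-r$, and let $\La_0,\dots,\La_k$ be disjoint subsets of $\La$. Let $\nu_0$ be a measure on $r\dot\La_0$, where $0\dot\La_0=\{0\}$. For $1\le i\le k$ let $\nu_i$ be a measure on $\La_i$ whose atoms are at most $1/p$. If each of these measures has mass at most $1$, we call $\nu=\nu_0*\dots*\nu_k$ a {\it product measure of defect $r$}. Put
$$
\Sigma(Q,\nu)=\sum_{q\in Q}\sqrt{\nu(q)},\qquad K_*(Q)=\min_{r,\nu}\ \frac{p^r|Q|}{\Sigma(Q,\nu)^2}.
$$
\end{definition}

By the Cauchy--Schwarz inequality $\Sigma(Q,\nu)^2\le|Q|$. So $K_*(Q)$ is small when $Q$ correlates with a product measure of small defect.

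We need the following result of \cite{DM}, in the form given in \cite[Theorem 1]{La96} and \cite[Lemma 5.9]{AL}.

\begin{theorem}[Dilworth, Montgomery-Smith]\label{t:DM}
Every seminorm $\alpha$ on $\mathbb R^n$ satisfies
$$
C^{-1}\max_{\cB_p}\alpha\le\|\alpha\|_{2p}\le C\bigl(\|\alpha\|_1+\max_{\cB_p}\alpha\bigr).
$$
\end{theorem}

We apply it to one group of variables at a time, as is usual for chaoses (see \cite{AG,AL}).

\begin{lemma}\label{l:two}
$1)$ For every product measure $\nu$ of defect $r$ we have
$$
T_p(Q)^{1/2p}\ge C^{-d}p^{(d-r)/2}\,\Sigma(Q,\nu).
$$
$2)$ With an absolute constant $C_0\ge1$, some product measure $\nu$ of defect $0$ satisfies
$$
T_p(Q)^{1/2p}\le C_0^d\bigl(p^{(d-1)/2}|Q|^{1/2}+p^{d/2}\,\Sigma(Q,\nu)\bigr).
$$
\end{lemma}

\begin{proof}
By (\ref{f:transfer}) it is enough to estimate $\|f_Q\|_{2p}$.

$1)$ We may suppose that $Q$ lies in the support of $\nu$. Then $f_Q$ is linear in the group of variables indexed by $\La_i$, for each $1\le i\le k$. Fix the other variables and use the first inequality of Theorem \ref{t:DM}. It allows us to replace this group by the vector $\sqrt{p\nu_i}\in\cB_p$ at the cost of a factor $C$. After $k$ steps a polynomial in the variables indexed by $\La_0$ remains. Its $L^2$ norm is at least the scalar product of its vector of coefficients with $\sqrt{\nu_0}$, which equals $p^{k/2}\Sigma(Q,\nu)$.

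$2)$ Split $\La$ at random into $d$ classes $\La_i$ and put $Q'=Q\cap(\La_1+\dots+\La_d)$. The mean of $f_{Q'}$ is $d!\,d^{-d}f_Q$. So for some partition the polynomial $f=f_{Q'}$ has $\|f\|_{2p}\ge e^{-d}\|f_Q\|_{2p}$. Regard $f$ as a $d$--linear form. For independent vectors of signs $\xi_1,\dots,\xi_d$ put
$$
Z_i=\max_{x_1,\dots,x_i\in\cB_p}|f(x_1,\dots,x_i,\xi_{i+1},\dots,\xi_d)|.
$$
For $i<d$ let $Y_i$ be the mean of $Z_i$ with respect to $\xi_{i+1}$. Theorem \ref{t:DM} gives $\|Z_i\|_{2p}\le C(\|Y_i\|_{2p}+\|Z_{i+1}\|_{2p})$. By the Cauchy--Schwarz inequality $Y_i^2\le p^i\sum_T(\partial_Tf(\xi))^2$, where $T$ runs over the sets having one element in each of $\La_1,\dots,\La_{i+1}$ and no others. Hence $\|Y_i\|_{2p}^2\le p^i(2p)^{d-i-1}|Q|$ by (\ref{f:Bonami}). It follows that
$$
\|f\|_{2p}\le C^d\bigl(p^{(d-1)/2}|Q|^{1/2}+Z_d\bigr).
$$
If $Z_d$ is attained at $x_1,\dots,x_d$, then the measures $\nu_i=x_i^2/p$ give $Z_d\le p^{d/2}\Sigma(Q,\nu)$.
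\end{proof}

\begin{theorem}\label{t:crit}
For all $d,p\ge2$ and every nonempty $Q\subseteq d\dot\La$,
$$
C^{-d}K(Q)\le K_*(Q)\le C^dK(Q)^2 .
$$
If $p\ge C^dK(Q)$, then $K_*(Q)\le C^dK(Q)$, and a measure of defect $0$ gives this bound.
\end{theorem}

\begin{proof}
The first inequality and the last assertion follow from the two parts of Lemma \ref{l:two}. Let us prove the second inequality. Put $m=|Q|$, $K=K(Q)$ and $f=f_Q$. By Theorem \ref{t:poly} and (\ref{f:transfer}), there are $r\in\{0,\dots,d\}$ and $x\in\cB_{dp}$ such that
$$
a^2:=\sum_{|T|=r}(\partial_Tf(x))^2\ge C^{-d}p^{d-r/2}m/K .
$$
The coefficients of $f$ are nonnegative, so we may take $x\ge0$. Put $k=d-r$, $\mu(\lambda)=x_\lambda^2/p$ and $\mu_0(T)=(\partial_Tf(x)/a)^2$ for $|T|=r$. Then $\mu$ has mass at most $d$ and atoms at most $1/p$, the measure $\mu_0$ has mass $1$, and
$$
\sum_{q\in Q}\ \sum_{T\subseteq q,\,|T|=r}\Bigl(\mu_0(T)\prod_{\lambda\in q\setminus T}\mu(\lambda)\Bigr)^{1/2}=p^{-k/2}a .
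$$
Place each $\lambda$ independently in $\La_0$ with probability $1/2$, and in each of $\La_1,\dots,\La_k$ with probability $1/(2k)$. If $k=0$, take $\La_0=\La$. Keep the term $(q,T)$ when $T\subseteq\La_0$ and $q\setminus T$ meets all of $\La_1,\dots,\La_k$. This happens with probability at least $(2e)^{-d}$. Fix a partition for which the terms kept have sum at least $(2e)^{-d}p^{-k/2}a$.

Let $\nu_0$ be the restriction of $\mu_0$ to $r\dot\La_0$, and let $\nu_i$ be the restriction of $\mu/(1+\mu(\La_i))$ to $\La_i$. Since $\prod_i(1+\mu(\La_i))\le e^d$, the resulting product measure satisfies
$$
\Sigma(Q,\nu)^2\ge C^{-d}p^{r/2}m/K .
$$
The left side is at most $m$, so $p^{r/2}\le C^dK$. Therefore $K_*(Q)\le C^dp^{r/2}K\le C^{2d}K^2$.
\end{proof}

\begin{note}\label{n:exp}
The exponent $2$ cannot be lowered. Any set $A$ with $|A|\ge p$ has $T_p(A)\ge\binom{|A|}{p}p!^2\ge(p|A|/e^2)^p$. Consequently
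\begin{equation}\label{f:direct}
K(Q)\le e^{2d}p^j\quad\mbox{if $Q$ is a direct sum of $d-j$ sets of size at least $p$.}
\end{equation}
Let $1\le j\le d/2$ and $N=d^2p^{2j}$. Take $Q=\Gamma_1+\dots+\Gamma_j+S_1+\dots+S_{d-2j}$, where each $\Gamma_i$ consists of $N$ disjoint pairs, each $S_i$ consists of $N$ elements of $\La$, and no element of $\La$ is used twice. Then $K(Q)\le e^{2d}p^j$.

Suppose that $\nu$ has defect $r<2j$. Then every $q\in Q$ in its support contains an element $\lambda$ of a pair such that $\lambda\in\La_i$ for some $i\ge1$. Fix $i$ and write $\nu=\nu_i*\nu'$. For such $\lambda$ the families $Q_\lambda=\{q\setminus\{\lambda\}:\lambda\in q\in Q\}$ are disjoint and have size $|Q|/N$. So the index $i$ contributes to $\Sigma(Q,\nu)$ at most
$$
\sum_\lambda\bigl(\nu_i(\lambda)\,\nu'(Q_\lambda)\,|Q|/N\bigr)^{1/2}\le(|Q|/N)^{1/2}.
$$
Thus $|Q|/\Sigma(Q,\nu)^2\ge N/d^2$, and $K_*(Q)\ge p^{2j}\ge e^{-4d}K(Q)^2$.
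\end{note}

One can also replace the measure by a single box. Put
$$
\Delta(Q)=\max\frac{|Q\cap(S_1+\dots+S_d)|^2}{|Q|\prod_{i=1}^d\max\{|S_i|,p\}},
$$
the maximum being over disjoint sets $S_i\subseteq\La$. For $d=2$ the passage from weights to sets is close to the results of \cite{Lev}.

\begin{proposition}\label{p:box}
We have $K(Q)\le C^d/\Delta(Q)$. Conversely, let $K\ge2$, $K(Q)\le K$ and $p\ge C^dK$. Then $\Delta(Q)\gg1/(K\ln^2K)$ for $d=2$, and $\Delta(Q)\gg_dK^{1-d}$ for $d\ge3$.
\end{proposition}

\begin{proof}
For the first assertion apply Lemma \ref{l:two} with $\nu_i=1/\max\{|S_i|,p\}$ on $S_i$.

Now put $m=|Q|$ and $\Delta=\Delta(Q)$. Theorem \ref{t:crit} gives $\nu$ of defect $0$ with $\Sigma(Q,\nu)\ge\sigma:=(m/L)^{1/2}$, where $L=C^dK$. For integers $a\ge0$ let
$$
S_{i,a}=\{\lambda:2^{-a-1}<p\nu_i(\lambda)\le2^{-a}\},\qquad b_i(a)=\frac{\max\{|S_{i,a}|,p\}}{2^ap}.
$$
Then $\sum_ab_i(a)\le4$. Suppose that $a_1+\dots+a_d=t$, and put $u_t=2^tp^d$ and $V=u_t\prod_ib_i(a_i)$. On the box $S_{1,a_1}+\dots+S_{d,a_d}$ we have $\nu\le1/u_t$, and the number of elements of $Q$ in it is at most
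$$
\min\{V,(\Delta mV)^{1/2}\}\le(\Delta m)^{1/d}V^{1-1/d}.
$$
By H\"older's inequality,
$$
\sum_{a_1+\dots+a_d=t}\ \prod_ib_i(a_i)^{1-1/d}\le\prod_{j=1}^d\Bigl(\sum_{a_1+\dots+a_d=t}\ \prod_{i\ne j}b_i(a_i)\Bigr)^{1/d}\le4^{d-1}.
$$
So the number $m_t$ of elements of $Q$ in all boxes with a given $t$ satisfies
$$
m_t\le4^d\min\{u_t,\ (\Delta m)^{1/d}u_t^{1-1/d}\}.
$$
We have $\sigma\le\sum_tm_tu_t^{-1/2}$ and $\sum_tm_t\le m$. The terms with $u_t>16Lm$ contribute at most $\sigma/4$. So do the terms with $u_t<c_dm/L$, if $c_d>0$ is small. Hence $\sigma\ll_d(\Delta m)^{1/d}\sum u_t^{1/2-1/d}$, where the sum is over the remaining $t$. This sum is $O(\ln L)$ for $d=2$ and $O_d((Lm)^{1/2-1/d})$ for $d\ge3$, which gives both bounds.
\end{proof}

\begin{note}
The exponent $d-1$ is optimal. Take disjoint sets $S_{i,a}\subseteq\La$ of size $2^ap$, where $1\le i\le d$ and $0\le a\le h$. Let $Q$ be the union of the boxes $S_{1,a_1}+\dots+S_{d,a_d}$ with $\sum a_i=h$. Then $|Q|\asymp_dh^{d-1}V$, where $V=2^hp^d$. The measures $\nu_i$ equal to $1/((h+1)2^ap)$ on $S_{i,a}$ show that $K(Q)\ll_dh$. On the other hand, for any disjoint $S_1,\dots,S_d$,
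$$
|Q\cap(S_1+\dots+S_d)|\le d!\,V^{1/2}\prod_{i=1}^d\sum_{a\ge0}\frac{\min\{|S_i|,2^ap\}}{(2^ap)^{1/2}}\ll_d\Bigl(V\prod_i|S_i|\Bigr)^{1/2}.
$$
Therefore $\Delta(Q)\ll_dh^{1-d}$.
\end{note}

\section{On boxes in subsets of $d\dot\La$.}\label{s:boxes}

We need two lemmas. The first one discards the heaviest elements of a weighted set.

\begin{lemma}\label{l:trim}
Let $w_1\ge\dots\ge w_k>0$, $\sum w_j^2\le1$ and $\sum w_j=\sigma$. There is $i$ such that the number $\rho=\sum_{j\ge i}w_j^2$ satisfies $\rho\ge\sigma^2/(4k)$ and $w_i^2\le16\rho/\sigma^2$.
\end{lemma}

\begin{proof}
Put $\rho_i=\sum_{j\ge i}w_j^2$. Let $i$ be the first index with $w_i^2\le16\rho_i/\sigma^2$, or $i=k+1$ if there is none. For $j<i$ we have
$$
w_j=\frac{\rho_j-\rho_{j+1}}{w_j}\le\frac\sigma4\cdot\frac{\rho_j-\rho_{j+1}}{\sqrt{\rho_j}}\le\frac\sigma2\bigl(\sqrt{\rho_j}-\sqrt{\rho_{j+1}}\bigr).
$$
Thus $\sum_{j<i}w_j\le\sigma/2$. So $i\le k$ and $\sum_{j\ge i}w_j\ge\sigma/2$, and the Cauchy--Schwarz inequality gives $\rho_i\ge\sigma^2/(4k)$.
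\end{proof}

The second lemma is a weighted form of the theorems of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and of Erd\H{o}s \cite{Er}. Recall that $P_j=s_1\cdots s_{j-1}$.

\begin{lemma}\label{l:KST}
Let $d\ge1$ and $0<\gamma<1$, and let $\mu_1,\dots,\mu_d$ be measures of mass at most $1$ on finite sets. Let $E$ be a subset of the product of these sets, of measure at least $\rho>0$, such that $\mu_j(v_j)\le a_j$ for all $(v_1,\dots,v_d)\in E$ and all $j$. If positive integers $s_1,\dots,s_d$ satisfy
$$
s_ja_j\le\gamma\bigl((1-\gamma)^{j-1}\rho\bigr)^{P_j},\qquad j=1,\dots,d,
$$
then $E$ contains a product $\cL_1\times\dots\times\cL_d$ with $|\cL_j|=s_j$.
\end{lemma}

\begin{proof}
For $d=1$ we have $|E|\ge\rho/a_1\ge s_1$. Let $d\ge2$. After adding one point to each set we may suppose that all masses equal $1$. For $z=(v_2,\dots,v_d)$ let $E_z=\{v_1:(v_1,z)\in E\}$. The probability that $s_1$ independent samples from $\mu_1$ are distinct and lie in $E_z$ is at least $\max\{\mu_1(E_z)-s_1a_1,0\}^{s_1}$. By convexity its mean over $z$ is at least $\rho'=((1-\gamma)\rho)^{s_1}$. So for some $\cL_1$ of size $s_1$ the set $\{z:\cL_1\subseteq E_z\}$ has measure at least $\rho'$. Since $(1-\gamma)^{j-2}\rho'\ge((1-\gamma)^{j-1}\rho)^{s_1}$ for $j\ge2$, the induction hypothesis applies to this set.
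\end{proof}

We come to the main result. The numbers $\ell$ and $N_j$ were defined in (\ref{f:N}).

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $G$ be an Abelian group, $d,p\ge2$, $\La\in\mathbf{\La}(2dp)$, $K\ge1$ and $M=C^dK$. Suppose that $p\ge M$ and that $Q\subseteq d\dot\La$ satisfies
$$
T_p(Q)\ge\frac{p^{dp}|Q|^p}{K^p}.
$$
Let $s_1,\dots,s_d$ be positive integers such that
\begin{equation}\label{f:cond}
s_jM^{s_1\cdots s_{j-1}}\le N_j,\qquad j=1,\dots,d.
\end{equation}
Then $Q$ contains pairwise disjoint boxes of type $(s_1,\dots,s_d)$ whose union has at least $|Q|/M$ elements.
\end{theorem}

\begin{proof}
Put $m=|Q|$, $\Theta=(p^dm/K)^{1/2}$ and $L=16(32C_0)^{2d}K$, where $C_0$ comes from Lemma \ref{l:two}. Choose $C$ so that $M\ge2^{d+4}L$. We first show that {\it every $Q_0\subseteq Q$ with $T_p(Q_0)^{1/2p}\ge\Theta/2$ contains a box of the required type}.

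Since $p\ge16C_0^{2d}K$, Lemma \ref{l:two} gives a product measure $\nu$ of defect $0$ with
$$
\Sigma(Q_0,\nu)\ge\tfrac14C_0^{-d}(m/K)^{1/2}.
$$
Define $\mu=\max\{\nu_1+\dots+\nu_d,\,1/\ell\}$ on $\La$. This measure has mass at most $2d$, and its atoms lie between $1/\ell$ and $1/p$. For a tuple $v=(v_1,\dots,v_d)$ write $\mu(v)=\prod_j\mu(v_j)$.

Order $\La$ so that $\mu$ is nonincreasing, and cut it into intervals of mass at most $1$, all but the last having mass greater than $1/2$. There are at most $4d$ intervals. List the summands of each $q\in Q_0$ in this order. The intervals containing them form one of at most $\binom{5d-1}{d}\le32^d$ sequences. So there are intervals $I_1,\dots,I_d$, not necessarily distinct, such that the set $E$ of our lists lying in $I_1\times\dots\times I_d$ satisfies
$$
\sum_{v\in E}\sqrt{\mu(v)}\ge(m/L)^{1/2}.
$$
We have $|E|\le m$ and $\sum_{v\in E}\mu(v)\le1$. By Lemma \ref{l:trim} there is $E'\subseteq E$ of measure $\rho\ge1/(4L)$ such that
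$$
\mu(v)\le u/m\quad\mbox{for all } v\in E',\qquad\mbox{where } u=16\rho L\ge1.
$$

Let $v\in E'$. Since $\mu(v_1)\ge\dots\ge\mu(v_d)\ge1/\ell$, we get $\mu(v_j)^j\,\ell^{\,j-d}\le u/m$. Also $\mu(v_j)\le1/p$. Hence $\mu(v_j)\le a_j:=u/N_j$. By (\ref{f:cond}),
$$
s_ja_j\le uM^{-P_j}\le(u/M)^{P_j}\le(2^{-d}\rho)^{P_j}.
$$
Lemma \ref{l:KST} with $\gamma=1/2$, applied to the restrictions of $\mu$ to the $I_j$, gives $\cL_1\times\dots\times\cL_d\subseteq E'$. Every tuple in $E'$ has distinct coordinates, so the sets $\cL_j$ are disjoint. Their sum is a box in $Q_0$.

Now take a maximal family of disjoint boxes of the given type in $Q$, and let $U$ be its union. By what we have shown, $T_p(Q\setminus U)^{1/2p}<\Theta/2$. Subadditivity gives $T_p(U)^{1/2p}\ge\Theta/2$. Since $T_p(U)^{1/p}\le8^dp^d|U|$, we obtain $|U|\ge m/(4\cdot8^dK)\ge m/M$.
\end{proof}

\begin{note}
For $d=2$ conditions (\ref{f:cond}) hold whenever $s_1M\le\max\{p,|Q|/|\La|\}$ and $s_2M^{s_1}\le|Q|^{1/2}$. The choice $s_1=\lfloor\ln(|Q|/|\La|)/(2\ln M)\rfloor$, $s_2=\lfloor|\La|^{1/2}\rfloor$ implies Theorem \ref{t:Sh}, up to absolute constants. In \cite{Sh} all the first summands are in addition disjoint from all the second ones. To arrange this, run our proof inside the set $Q'$ from the proof of Lemma \ref{l:two}, and keep the boxes with the more frequent of the two orientations.
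\end{note}

In $\mathbf F_2^n$ the factor $C^d$ can be removed when $p$ is large. Put
$$
\kappa_d=\frac{(2d/e)^d}{d!},\qquad\sigma(Q)=\sqrt{d!}\,\max_{\|x\|_2=1}f_Q(x).
$$
By the Cauchy--Schwarz inequality $\sigma(Q)\le|Q|^{1/2}$. The next lemma follows from the classical isoperimetric argument for Gaussian chaos, which goes back to Borell (see \cite{AG}).

\begin{lemma}\label{l:gauss}
We have $\|f_Q\|_{2p}\le(\kappa_dp^d)^{1/2}\sigma(Q)+O_d(p^{(d-1)/2}|Q|^{1/2})$.
\end{lemma}

\begin{proof}
Let $f=f_Q$, and let $g$ be a standard Gaussian vector. The coefficients of $f$ are nonnegative, so $\|f\|_{2p}^{2p}\le\E f(g)^{2p}$. By Markov's inequality the set $A=\{a:\sum_T(\partial_Tf(a))^2\le2^{d+1}|Q|\}$ has Gaussian measure at least $1/2$. Let $\delta$ be the distance from $g$ to $A$. Expanding $f$ at a nearest point of $A$, we get
$$
|f(g)|\le\sigma(Q)\,\delta^d/\sqrt{d!}+O_d\bigl(|Q|^{1/2}(1+\delta^{d-1})\bigr).
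$$
The Gaussian isoperimetric inequality \cite{Bor} gives $\mathbb P(\delta>s)\le\mathbb P(g_1>s)$ for $s\ge0$, where $g_1$ is a coordinate of $g$. Hence $\E\delta^{2k}\le(2k-1)!!/2\le(2k/e)^k$. It remains to take $k=dp$ and $k=(d-1)p$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $d\ge2$, $1\le K<M$ and $0<\theta<(K^{-1/2}-M^{-1/2})^2$. There is $B=B(d,K,M,\theta)$ with the following property. Suppose that $G=\mathbf F_2^n$, $p\ge B$,
$$
T_p(Q)\ge(\kappa_dp^d|Q|/K)^p\qquad\mbox{and}\qquad Bs_jM^{s_1\cdots s_{j-1}}\le N_j,\quad j=1,\dots,d.
$$
Then $Q$ contains disjoint boxes of type $(s_1,\dots,s_d)$ covering at least $\theta|Q|$ elements.
\end{theorem}

\begin{proof}
Implied constants may depend on $d,K,M,\theta$. Fix $M_1$ with
$$
M^{-1/2}<M_1^{-1/2}<K^{-1/2}-\theta^{1/2}.
$$
Put $m=|Q|$, and for $R\subseteq Q$ put $\|R\|=\|f_R\|_{2p}/(\kappa_dp^dm)^{1/2}$. By Lemma \ref{l:gauss},
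\begin{equation}\label{f:norm}
\|R\|\le\sigma(R)m^{-1/2}+O(p^{-1/2}).
\end{equation}
Suppose that the union $U$ of a maximal family of disjoint boxes has fewer than $\theta m$ elements. Then $\|Q\setminus U\|\ge K^{-1/2}-\theta^{1/2}-O(p^{-1/2})$. We shall find a box in $Q\setminus U$, which is a contradiction.

Call $\lambda$ heavy if it lies in more than $bm/p$ elements of $Q$. There are at most $dp/b$ heavy $\lambda$. Let $Q_1$ consist of the elements of $Q$ having a heavy summand. Divide $Q_1$ into groups according to the first such summand, factor it out, and apply (\ref{f:Bonami}) in degree $d-1$ to each group. This gives $\|f_{Q_1}\|_{2p}\le(2p)^{(d-1)/2}(dpm/b)^{1/2}$, that is, $\|Q_1\|=O(b^{-1/2})$. Fix a sufficiently large $b=O(1)$. If $B$ is large, then by (\ref{f:norm}) the set $R=Q\setminus(U\cup Q_1)$ has $\sigma(R)^2\ge m/M_1$.

Let $x\ge0$ maximize $f_R$ on the unit sphere. Then $\partial_\lambda f_R(x)=d\,f_R(x)\,x_\lambda$, and $(\partial_\lambda f_R(x))^2\le bm/p$ by the Cauchy--Schwarz inequality. So $x_\lambda^2=O(1/p)$. For a small $\gamma>0$ put $\mu(\lambda)=\max\{(1-\gamma)x_\lambda^2,\ \gamma/(d\ell)\}$. This measure has mass at most $1$ and atoms $O(1/p)$.

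Let $E$ be the set of all orderings $v$ of elements of $R$ such that $\mu(v)\le1/(\gamma^2m)$. The sum of $\sqrt{\mu(v)}$ over the orderings violating this bound is at most $\gamma\sqrt m$. Hence
$$
\sum_{v\in E}\sqrt{\mu(v)}\ge(1-\gamma)^{d/2}(d!\,m/M_1)^{1/2}-\gamma\sqrt m .
$$
Since $|E|\le d!\,m$, the measure of $E$ is at least $1/M_1-O(\gamma)$.

Order $\La$ so that $\mu$ is nonincreasing, and cut it into intervals with masses between $\gamma$ and $3\gamma$. This is possible if $B$ is large in terms of $\gamma$. The tuples having two coordinates in one interval have measure $O(\gamma)$. So $E$ has relative measure $\rho\ge1/M_1-O(\gamma)$ in some product $I_1\times\dots\times I_d$ of distinct intervals. The set $E$ is symmetric, so we may suppose that these intervals are listed in their natural order. As in the proof of Theorem \ref{t:main}, every $v\in E$ in this product satisfies $\mu(v_j)/\mu(I_j)\le a_j$, where $a_j=O_\gamma(1/N_j)$.

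Choose $\gamma$ so small that our lower bound for $\rho$ gives $(1-\gamma)^d\rho\ge1/M$. Then choose $B$ so large that $s_ja_j\le\gamma M^{-P_j}$ for all $j$. Lemma \ref{l:KST}, applied to the normalized restrictions of $\mu$ to the $I_j$, gives a box in $R$.
\end{proof}

\begin{note}\label{n:sharp}
The following examples show the sharpness of Theorems \ref{t:main} and \ref{t:sharp}. In all of them $\La$ is a linearly independent subset of $\mathbf F_2^n$, and the pieces of $\La$ that we use are disjoint and exhaust it.

\smallskip
{\it The proportion.} Let $Q_1=d\dot\La_1$. As $|\La_1|\to\infty$, the moments of $f_{Q_1}/|Q_1|^{1/2}$ tend to those of $H_d(g_1)/\sqrt{d!}$, where $H_d$ is the monic Hermite polynomial. Letting $p\to\infty$ afterwards, we get
\begin{equation}\label{f:full}
T_p(Q_1)^{1/p}=(1+o(1))\,\kappa_dp^d|Q_1|.
\end{equation}
Form $Q$ by adding to $Q_1$ about $(K-1)|Q_1|$ pairwise disjoint $d$--sets lying outside $\La_1$. Then $T_p(Q)^{1/p}\ge(1-o(1))\kappa_dp^d|Q|/K$, but every box in $Q$ with $s_d\ge2$ lies in $Q_1$. So one cannot cover a proportion larger than $1/K$. Theorem \ref{t:sharp} comes arbitrarily close to $1/K$ when $M$ is large.

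\smallskip
{\it The range of $p$.} Let $\Gamma\subseteq S_1+S_2$ be the incidence graph of a projective plane with $N\ge p$ points, and let $Q=\Gamma+S_3+\dots+S_d$, where all $|S_i|=N$. Then $K(Q)\le e^{2d}p$ by (\ref{f:direct}), and all $N_j\ge N^{1/2}$. Yet $Q$ has no box of type $(2,\dots,2)$, because $\Gamma$ has no cycle of length $4$. So Theorem \ref{t:main} fails for $p\le e^{-2d}K$.

\smallskip
{\it The sizes of the summands.} Let $s_1\le\dots\le s_d$. A box $Q$ with one side $\lceil p/K\rceil$ and the other sides at least $p$ has $K(Q)\le C^dK$, by Proposition \ref{p:box}. So the restriction $s_1\le\lceil p/K\rceil$ cannot be avoided when $N_1=p$.

Now fix $2\le j\le d$ and $K>1$. Let $|\La_1|=N\ge dp$ be large, and let $R$ be a random subset of $j\dot\La_1$ of density $1/K$. Put $Q=R+S_{j+1}+\dots+S_d$, where the $S_i$ have a common size which is at least $N$. With high probability $N_j\gg_{d,K}N$, and $K(Q)\ll_dK$ by Proposition \ref{p:box}. A box of type $(s_1,\dots,s_d)$ in $Q$ yields a box of type $(s_1,\dots,s_j)$ in $R$. The expected number of the latter is at most
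$$
N^{s_1+\dots+s_{j-1}}\bigl(eN/(s_jK^{P_j})\bigr)^{s_j}.
$$
This is $O(1/N)$ if $K^{P_j}\ge N^{j+1}$. It is also $O(1/N)$ if $s_j\ge(s_1+\dots+s_{j-1})\ln N$ and $s_jK^{P_j}\ge e^3N$. Thus $P_j\ll_d\ln N_j/\ln K$ is always necessary, and $s_jK^{P_j}\ll_{d,K}N_j$ is necessary for unbalanced boxes. (In particular, the second assertion of \cite[Theorem 4.9]{Sh}, which concerns large $p$ and is stated without $\log K$ in the denominator, needs this factor for large $K$.)

If $j=d$, then averaging $f_R$ over the permutations of $\La_1$ and using (\ref{f:full}) gives $T_p(R)^{1/p}\ge(1-o(1))\kappa_dp^d|R|/K$. Hence in Theorem \ref{t:sharp}, which allows every $M>K$, no $M<K$ guarantees even one box.
\end{note}

\begin{note}
Our results describe the sets for which Bourgain's theorem is close to being tight. Let $A$ be a subset of density $\delta<e^{-d}$ in a finite Abelian group, let $\La$ be a dissociated set of characters, and put $p=\lceil\ln(1/\delta)/d\rceil$. Let $Q$ consist of those $q\in d\dot\La$ for which $|\widehat A(q)|\ge\eta|A|$. By \cite[Theorem 5.1]{Sh} we have $T_p(Q)\ge\delta\eta^{2p}|Q|^{2p}$, so that $|Q|\le e^d\eta^{-2}p^d/K(Q)$. If $|Q|\ge\eta^{-2}p^d/K$, then $K(Q)\le e^dK$. Theorem \ref{t:crit} now gives $K_*(Q)\le C^dK^2$, and for $p\ge C^dK$ Theorem \ref{t:main} applies to $Q$.
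\end{note}

When $K(Q)$ exceeds $p$, Theorem \ref{t:crit} determines it only up to squaring. We do not know a structural description of $K(Q)$ to within a factor $C^d$ in this range. By Note \ref{n:exp}, the quantity $K_*(Q)$ does not provide one.

\section{Appendix.}

Here we prove (\ref{f:transfer}) by the classical method of Riesz products (see \cite{Ru}). Let $J$ be the $L^{2p}$ norm of $f_Q$ on the torus $\{z:|z_\lambda|=1,\ \lambda\in\La\}$, with the uniform probability measure $dz$.

\begin{lemma}
We have $J\le T_p(Q)^{1/2p}\le2^dJ$.
\end{lemma}

\begin{proof}
The number $J^{2p}$ counts the solutions of (\ref{eq}) in which each $\lambda$ occurs equally often on the two sides. This gives the first inequality.

Let $\chi$ be a random character of the discrete group $G$, chosen according to the Haar measure, so that $T_p(Q)=\E|\sum_{q\in Q}\chi(q)|^{2p}$. The function
$$
R_\chi(z)=\prod_{\lambda\in\La}\bigl(1+\mathrm{Re}\,(z_\lambda\overline{\chi(\lambda)})\bigr)
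$$
is a probability density under which the $z_\lambda$ are independent and have means $\chi(\lambda)/2$. Hence $\sum_{q\in Q}\chi(q)=2^d\int f_QR_\chi\,dz$. By Jensen's inequality,
$$
T_p(Q)\le2^{2dp}\int|f_Q(z)|^{2p}\,\E R_\chi(z)\,dz .
$$
The constant term of $\E R_\chi$ is $1$. Its other monomials correspond to nontrivial relations $\sum\eps_\lambda\lambda=0$ with $\eps_\lambda\in\{-1,0,1\}$, so each involves more than $2dp$ variables. Each monomial of $|f_Q|^{2p}$ involves at most $2dp$ variables. The integral is therefore equal to $J^{2p}$.
\end{proof}

Applying the lemma to the same family of $d$--sets, with $\La$ replaced by a basis of $\mathbf F_2^{|\La|}$, we get $J\le\|f_Q\|_{2p}\le2^dJ$. The two pairs of inequalities together give (\ref{f:transfer}).

\begin{thebibliography}{99}

\bibitem{AL} R. Adamczak, R. Lata{\l}a, Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails, Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012), 1103--1136.

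\bibitem{AG} M. Arcones, E. Gin\'e, On decoupling, series expansions, and tail behavior of chaos processes, J. Theoret. Probab. 6 (1993), 101--122.

\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier 20 (1970), 335--402.

\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, Invent. Math. 30 (1975), 207--216.

\bibitem{Bou} J. Bourgain, Roth's theorem on progressions revisited, J. Anal. Math. 104 (2008), 155--192.

\bibitem{Ch} M.-C. Chang, A polynomial bound in Freiman's theorem, Duke Math. J. 113 (2002), 399--419.

\bibitem{DM} S. J. Dilworth, S. J. Montgomery-Smith, The distribution of vector-valued Rademacher series, Ann. Probab. 21 (1993), 2046--2052.

\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

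\bibitem{La96} R. Lata{\l}a, Tail and moment estimates for sums of independent random vectors with logarithmically concave tails, Studia Math. 118 (1996), 301--304.

\bibitem{La99} R. Lata{\l}a, Tail and moment estimates for some types of chaos, Studia Math. 135 (1999), 39--53.

\bibitem{LM} J. Leng, L. Mili\'cevi\'c, Structure of sets with tightly controlled energy, arXiv:2612.23514.

\bibitem{Lev} V. F. Lev, Discrete norms of a matrix and the converse to the expander mixing lemma, Linear Algebra Appl. 483 (2015), 158--181.

\bibitem{LLLZ} Y. Li, W. Lin, H. Liu, S. Zhang, Spectral Sidorenko inequalities and edge-spectral supersaturation, arXiv:2605.26614.

\bibitem{LLZ} Y. Li, H. Liu, S. Zhang, An edge-spectral Erd\H{o}s--Stone--Simonovits theorem and its stability, arXiv:2508.15271.

\bibitem{Me} R. Meller, Moment estimates for chaoses with regular moment growth, arXiv:2610.05829.

\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, Eur. Trans. Telecommun. 19 (2008), 385--403.

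\bibitem{PW} Y. Polyanskiy, Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, in: Convexity and Concentration, Springer, 2017, 211--249.

\bibitem{RT} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. SODA 2012, 373--387.

\bibitem{Ru} W. Rudin, Fourier Analysis on Groups, Interscience, 1962.

\bibitem{Sa} A. Samorodnitsky, On the entropy of a noisy function, IEEE Trans. Inform. Theory 62 (2016), 5446--5464.

\bibitem{Sh} I. D. Shkredov, On sumsets of dissociated sets, arXiv:0712.1074.

\end{thebibliography}

\end{document}
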